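\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A Lefschetz Theorem for Entire Curves in Abelian Varieties}
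\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian variety of dimension at least two, and let $D$ be a divisor with ample components and arbitrary singularities. We prove that every Zariski dense entire curve in $A$ carries the whole kernel of $\pi_1(A\setminus D)\to\pi_1(A)$. This extends the degeneracy theorem of Yamanoi and Noguchi--Winkelmann--Yamanoi from finite branched coverings to coverings of infinite degree. For an arbitrary divisor, we prove that the curve and this kernel have the same algebraic monodromy group in every local system. The proof combines the truncated second main theorem with a Hartogs-type extension of lifts along translates of a disc. We also obtain a quantitative Lefschetz theorem for algebraic curves that are not transverse to the divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

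In this paper we prove a Lefschetz theorem in which the hyperplane section is replaced by an arbitrary Zariski dense entire curve in an abelian variety, and we use it to compute monodromy groups along such curves.

Let $A=\fa/\Lambda$ be a complex abelian variety, with universal covering $p:\fa\to A$, and let $D\subset A$ be a reduced effective divisor. We put
\[
U=A\setminus D,\qquad \wt D=p^{-1}(D),\qquad G=\pi_1(U),\qquad N=\pi_1(\fa\setminus\wt D)=\ker(G\to\Lambda).
\]
Thus $N$ is the normal subgroup generated by the meridians of $D$. Let $C$ be a connected Riemann surface and $f:C\to A$ a holomorphic map with $f(C)\not\subset D$. We write
\[
K(f)=\operatorname{im}\bigl(\pi_1(C\setminus f^{-1}(D))\to G\bigr),
\]
a subgroup defined up to conjugacy. If $C$ is simply connected, then $K(f)\subset N$. We call $f$ \emph{transverse} at a point if $f^*D$ has multiplicity at most one there. The same terms are used for maps to $\fa$.

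Zariski's theorem, and its extensions such as \cite{Nori}, compare $G$ with the fundamental group of an algebraic curve in general position. An entire curve need not be in general position: it may be tangent to $D$, or pass through its singular locus, infinitely often. The basic fact about such points is that they are rare. Let $T_f(r)$ be the order function of $f$ for an ample line bundle, and let $m_f(r,E)$ be the proximity function of a divisor $E$. Put $M_f(r,E)=\int_1^r n(s)\,ds/s$, where $n(s)$ is the number of multiple points of $f^*E$ in the disc $|t|\le s$.

\begin{theorem}[Yamanoi \cite{Yam}; see also \cite{NWY08}]\label{thm:Yam}
Let $f:\C\to A$ have Zariski dense image, and let $E\subset A$ be a reduced effective divisor. For every $\varepsilon>0$,
\[
m_f(r,E)+M_f(r,E)\le\varepsilon\,T_f(r)
\]
for all $r\ge1$ outside a set of finite Lebesgue measure.
\end{theorem}

This is the second main theorem with truncation level one, combined with the first main theorem. Together with Kawamata's structure theory \cite{Kaw}, it leads to the following degeneracy theorem.

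\begin{theorem}[Yamanoi \cite{Yam}, Noguchi--Winkelmann--Yamanoi \cite{NWY07}]\label{thm:NWY}
Let $X\to A$ be a finite surjective morphism from a normal irreducible variety. If $X$ contains a Zariski dense entire curve, then $X\to A$ is unramified.
\end{theorem}

Theorem \ref{thm:NWY} is the analogue for entire curves of Hilbert's irreducibility theorem on abelian varieties; see \cite{CW} for this point of view and \cite{CDJLZ} for the arithmetic statement. In our notation it says that $K(f)$ and $N$ have the same image in every \emph{finite} quotient of $G$.

This does not determine $K(f)$. For example, let $D$ consist of three general members of a very ample pencil. Then $N$ surjects onto a free group of rank two, so it has proper subgroups with full image in every finite quotient. Moreover, the proof of Theorem \ref{thm:NWY} goes through the Kodaira dimension of $X$, which is not available for a covering of infinite degree. We are led to the following problem, which to our knowledge has remained open.

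\smallskip
\noindent\emph{Question.} Does Theorem \ref{thm:NWY} hold for coverings of infinite degree? Equivalently, is $K(f)=N$ for every Zariski dense entire curve $f$?
\smallskip

The answer is positive when the components of $D$ are ample. No condition is imposed on the singularities of $D$ or on the growth of $f$.

\begin{mainthm}[Lefschetz theorem for entire curves]\label{thm:A}
Suppose that $\dim A\ge2$ and that every irreducible component of $D$ is ample. For every entire curve $f:\C\to A$ with Zariski dense image, the sequence
\[
\pi_1(\C\setminus f^{-1}(D))\longrightarrow\pi_1(A\setminus D)\longrightarrow\pi_1(A)\longrightarrow1
\]
is exact.
\end{mainthm}

In a simple abelian variety of dimension at least two, this applies to every divisor. In general some hypothesis on $D$ is necessary; see Remark \ref{rmk:sharp}. It disappears when we pass to Zariski closures in a linear representation.

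\begin{mainthm}\label{thm:B}
Let $A$ and $D$ be arbitrary, and let $f:\C\to A$ have Zariski dense image. For every representation $\rho:G\to\GL_n(\C)$, the groups $\rho(K(f))$ and $\rho(N)$ have the same Zariski closure.
\end{mainthm}

Theorem \ref{thm:NWY} is the case where $\rho$ has finite image. If $D$ contains no translate of a nonzero abelian subvariety, a simpler form of the argument gives a quantitative statement for discs and algebraic curves. We fix a flat K\"ahler form $\omega$ on $A$ and write $\Delta_R=\{t\in\C:|t|<R\}$.

\begin{mainthm}\label{thm:C}
Suppose that $\dim A\ge2$ and that $D$ contains no translate of a nonzero abelian subvariety. There are constants $c_1,c_2>0$, depending only on $(A,D,\omega)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g:\Delta_1\to A$ is everywhere transverse and $|g'(0)|\ge c_1$, then $K(g)=N$.
\item Let $C$ be a compact Riemann surface of genus $\gamma$, and let $f:C\to A$ be nonconstant and transverse outside $\ell$ points. If
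\[
\int_Cf^*\omega>c_2\,(2\gamma-2+\ell),
\]
then $K(f)\supset N$.
\end{enumerate}
\end{mainthm}

\begin{remark}
We indicate the origin of the ingredients. Lefschetz theorems for the transcendental leaves of a holomorphic $1$-form go back to Simpson \cite{Sim}; see also \cite[Theorem 5.11]{CS}. From that theory we need only the description of the BNS invariant of a quasi-projective group, for which we quote Liu \cite{Liu}. The same description is stated by Rogov \cite{Rog}, whose proof is discussed in \cite[\S1]{Liu}.

The local step in our extension argument is the method of Zariski and van Kampen. Approximating curves in an abelian variety by linear ones is central to the work of Xie and Yuan \cite{XY}, and a compactness argument similar to Lemma \ref{lem:circles} appears in \cite[\S3.4]{Gao}. Our choice of discs uses a mean square version of Wiman--Valiron theory, in the probabilistic form introduced by Rosenbloom \cite{Ros}. For finite coverings of tori restricted to cosets of subgroups, the counterpart of our irreducibility statements is the toric Bertini theorem of Fuchs, Mantova and Zannier \cite{FMZ}.
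\end{remark}

Section \ref{sec:prelim} contains two finiteness statements about the group $N$. In Section \ref{sec:discs} we prove the extension result and deduce Theorem \ref{thm:C}. In Section \ref{sec:entire} we explain what must be added when $D$ contains translates of abelian subvarieties, and we prove Theorem \ref{thm:A}. Section \ref{sec:appl} contains the proof of Theorem \ref{thm:B} and two consequences.

\section{Preliminaries on complements of divisors}\label{sec:prelim}

We repeatedly use the following fact. Removing a proper analytic subset from a connected complex manifold leaves it connected, and the inclusion of the complement is surjective on fundamental groups. Recall also that an effective divisor on $A$ is ample if and only if its stabilizer is finite. For standard facts on abelian varieties we refer to \cite{BL}.

\subsection{Finite generation}
Let $\Sigma^1(G)$ be the BNS invariant of $G$. We use two results about it.
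\begin{itemize}
\item The kernel of an epimorphism from $G$ onto an abelian group is finitely generated if and only if the class of every nonzero real character vanishing on that kernel lies in $\Sigma^1(G)$ \cite[Theorem B1]{BNS}.
\item If $[\chi]\notin\Sigma^1(G)$, then $\chi$ is pulled back by a surjective morphism $h:U\to C$ with connected general fiber onto a smooth curve, and $C$ is a hyperbolic orbifold for the multiplicities of the fibers of $h$ \cite[Theorem 5.3]{Liu}.
\end{itemize}

\begin{proposition}\label{prop:fg}
If $\dim A\ge2$ and every component of $D$ is ample, then $N$ is finitely generated.
\end{proposition}

\begin{proof}
A nonzero character $\chi$ vanishing on $N$ is given by the real part of a nonzero holomorphic $1$-form $\eta$ on $A$. Suppose that $[\chi]\notin\Sigma^1(G)$. Let $h:U\to C$ be as above, and let $F$ be a general fiber. Since $\chi$ vanishes on $\pi_1(F)$, the form $\operatorname{Re}\eta$ is exact on a resolution of the closure $\overline F$. Hence $\eta|_F=0$. The irreducible divisor $\overline F$ therefore contains a leaf of $\ker\eta$, so it is a translate of an abelian subvariety $A'$ with Lie algebra $\ker\eta$.

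Let $q:U\to A/A'$ be the projection to the quotient elliptic curve. A translate of $A'$ is not ample, so it is not a component of $D$. Thus $q$ is a surjective submersion with connected fibers. Since $h$ and $q$ have the same general fibers, $h=\iota\circ q$ for a holomorphic map $\iota:A/A'\to C$ of degree one. Hence $C$ is an elliptic curve and $h$ has no multiple fiber. This contradicts hyperbolicity.
\end{proof}

\subsection{Loops in the cosets of an abelian subvariety}\label{subsec:cosets}
Here $D$ is arbitrary. Let $B\subset A$ be a nonzero abelian subvariety with Lie algebra $\fb$, and let $q:A\to A/B$ be the projection. We write $\BB_r$ for the open ball of radius $r$ about the origin in $\fb$.

A component of $D$ that is not $B$-invariant dominates $A/B$. By generic topological triviality \cite[Corollaire 5.1]{Ver} and generic smoothness, there is a nonempty Zariski open set $W\subset A/B$ with two properties:
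\begin{itemize}
\item $U\cap q^{-1}(W)\to W$ is a locally trivial fibration with nonempty connected fibers $F_y$;
\item each component of $D$ that is not $B$-invariant meets each coset $q^{-1}(y)$, $y\in W$, transversally at some smooth point of $D$.
\end{itemize}
The image of $\pi_1(F_y)$ is normal in $\pi_1(U\cap q^{-1}(W))$, and the latter group surjects onto $G$. So the image $G_B$ of $\pi_1(F_y)$ in $G$ is normal and independent of $y$. We put
\[
N_B=G_B\cap N.
\]
This normal subgroup contains the meridians of all components of $D$ that are not $B$-invariant. In particular,
\begin{equation}\label{eq:NB}
N_B=N\quad\text{if every component of $D$ is ample.}
\end{equation}

The next lemma is uniform in the coset, even as the coset approaches one that is contained in $D$.

\begin{lemma}\label{lem:bounded}
For every finite set $S\subset N_B$ there is $r_S>0$ with the following property. For every $x\in\fa$ with $q(p(x))\in W$, the image of $\pi_1\bigl((x+\BB_{r_S})\setminus\wt D\bigr)$ in $G$ contains a conjugate of $S$.
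\end{lemma}

\begin{proof}
We regard $A$ and $A/B$ as compact real algebraic submanifolds of Euclidean spaces. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, $W$ is a finite union of connected semialgebraic sets over each of which $q|_U$ is semialgebraically trivial. It suffices to treat one such set $W_0$.

Choose $y_0\in W_0$ and a bouquet of semialgebraic loops in $F_{y_0}$ representing a conjugate of $S$. The trivialization transports it to a bouquet in each $F_y$, $y\in W_0$. Since $W_0$ is path-connected, these bouquets are homotopic in $U$, so each represents a conjugate of $S$.

In a semialgebraic family of paths, each coordinate function is piecewise monotone with a bounded number of pieces. As $A$ is compact, the lengths of all our loops are bounded by a constant $L$. The loops are null-homotopic in $A$. Hence, for $y=q(p(x))$, the bouquet in $F_y$ lifts to a bouquet in $x+\fb$. We may choose the lifted base point within distance $\operatorname{diam}B$ of $x$. Any $r_S>L+\operatorname{diam}B$ then works.
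\end{proof}

\section{Lefschetz theorem for holomorphic discs}\label{sec:discs}

We treat discs first, because this case contains the topological part of all three theorems. The argument has three steps.
\begin{enumerate}[label=(\arabic*)]
\item A disc $g$ lifts to the covering of $U$ associated with $K(g)$. If $g$ is transverse, the lift extends to small translates of $g$, at the cost of shrinking the disc.
\item If the size of the translations is uniform, we can iterate. The lift then extends over a ball in a coset that is large enough to contain prescribed loops.
\item The size is uniform when $g$ is close to a suitable linear map. In the setting of Theorem \ref{thm:C}, such discs are produced by Brody's lemma.
\end{enumerate}
The first two steps are carried out in \S\ref{subsec:ext}, and the third in \S\ref{subsec:circles} and \S\ref{subsec:proofC}.

\subsection{Extension of lifts}\label{subsec:ext}
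We keep the notation of \S\ref{subsec:cosets}, and we let $\theta$ be an entire function on $\fa$ with divisor $\wt D$.

\begin{definition}
Let $\delta>0$. A holomorphic map $g:\Delta_R\to\fa$ is \emph{$(B,\delta)$-controlled} if for all $t_0\in\Delta_{R-1}$ and $b_0\in\fb$ there is $s\in(0,1)$ such that
\begin{equation}\label{eq:control}
g(t)+b\notin\wt D\qquad\text{whenever }|t-t_0|=s\text{ and }b\in b_0+\BB_\delta.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:ext}
Let $S\subset N_B$ be finite and let $\delta>0$. There is $R>1$ with the following property. Let $g:\Delta_R\to\fa$ be everywhere transverse and $(B,\delta)$-controlled, and suppose that the image of $q\circ p\circ g$ meets $W$. Then $K(g)$ contains a conjugate of $S$.
\end{proposition}

\begin{proof}
Choose an integer $k_0$ with $k_0\delta\ge r_S$, and put $R=k_0+1$. Define
\[
\Phi:\Delta_R\times\fb\to\fa,\quad\Phi(t,b)=g(t)+b,\qquad\cD=\Phi^{-1}(\wt D),
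\]
and consider the convex sets
\[
\Omega_0=\Delta_R\times\{0\},\qquad\Omega_k=\Delta_{R-k}\times\BB_{k\delta}\quad(1\le k\le k_0).
\]
Let $Y\to U$ be the connected covering associated with $K(g)$. By a \emph{lift over} a set $\Omega$ we mean a continuous lift $\Omega\setminus\cD\to Y$ of $p\circ\Phi$. There is a lift over $\Omega_0$. Assuming that there is a lift $\sigma$ over $\Omega_k$, with $k<k_0$, we construct one over $\Omega_{k+1}$.

\emph{Local extension.} Let $(t_0,b_0)\in\Omega_k$ with $|t_0|<R-k-1$. Take $s$ as in \eqref{eq:control}, and put
\[
Q=\{|t-t_0|<s\}\times(b_0+\BB_\delta).
\]
By \eqref{eq:control}, the zeros of $\theta\circ\Phi$ in $Q$, with their multiplicities, are those of a monic polynomial in $t$ whose coefficients are holomorphic in $b$. Let $Z\subset b_0+\BB_\delta$ be the proper analytic subset over which the number of distinct roots is not maximal.

We claim that, for $b_1\notin Z$, the slice $b=b_1$ of $Q\setminus\cD$ surjects onto $\pi_1(Q\setminus\cD)$. Adding the boundary $|t-t_0|=s$ does not change the homotopy types. Over the complement of $Z$, the projection to $b$ is then a locally trivial fibration by punctured closed discs, with the section $t=t_0+s$. The fundamental group of this fibration is generated by those of the fiber and of the section, and it surjects onto $\pi_1(Q\setminus\cD)$. The section extends over the whole ball without meeting $\cD$, so its loops become trivial. This proves the claim.

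We can choose $b_1\notin Z$ so that the slice lies in $\Omega_k$. For $k\ge1$, any $b_1\notin Z$ close to $b_0$ will do. For $k=0$ we take $b_1=0$. Here all roots are simple because $g$ is transverse, so $0\notin Z$. By the claim and the lifting criterion, the restriction of $\sigma$ to the slice extends to a lift $\sigma_Q$ over $Q$. Since $Q\cap\Omega_k$ is convex, $(Q\cap\Omega_k)\setminus\cD$ is connected, and $\sigma_Q=\sigma$ there.

\emph{Gluing.} The sets $Q$ cover $\Omega_{k+1}$: a point $(t,b)\in\Omega_{k+1}$ lies in the one with center $(t,\frac{k}{k+1}b)$. Suppose that $Q$ and $Q'$ meet, and let $(t_0,b_0)$ and $(t_0',b_0')$ be their centers. The midpoint of $b_0$ and $b_0'$ lies in both balls, and the two discs overlap inside $\Delta_{R-k}$. Hence $Q\cap Q'\cap\Omega_k$ is a nonempty open subset of $\Omega_k$. It contains a point outside $\cD$, and at that point $\sigma_Q=\sigma=\sigma_{Q'}$. As $(Q\cap Q')\setminus\cD$ is connected, the two lifts agree on it. So the $\sigma_Q$ glue to a lift over $\Omega_{k+1}$.

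By induction we obtain a lift over $\Delta_1\times\BB_{k_0\delta}$. By the identity theorem, there is $t\in\Delta_1$ with $q(p(g(t)))\in W$. The map $p:(g(t)+\BB_{r_S})\setminus\wt D\to U$ then lifts to $Y$. Lemma \ref{lem:bounded} shows that $K(g)$ contains a conjugate of $S$.
\end{proof}

\subsection{Construction of zero-free circles}\label{subsec:circles}
We give $B$ its flat metric, and products of metric spaces the maximum metric.

\begin{lemma}\label{lem:circles}
Let $P$ be a compact metric space, let $\cZ\subset B\times P$ be closed, and let $v\in\fb$. Suppose that for every $(b,z)\in B\times P$, the set of $\tau\in\C$ with $(b+p(\tau v),z)\in\cZ$ is discrete. Then there is $\delta>0$ such that, for every $(b,z)$, the circle
\[
\{(b+p(\tau v),z):|\tau|=s\}
\]
has distance greater than $2\delta$ from $\cZ$ for all $s$ in a nonempty open subset of $(0,1)$.
\end{lemma}

\begin{proof}
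We may assume $\cZ\ne\varnothing$. Let $d_s(b,z)$ be the distance from the circle to $\cZ$. It is continuous in $s$ and $1$-Lipschitz in $(b,z)$. Hence $\sup_{0<s<1}d_s$ is a continuous function on $B\times P$, and it is positive by hypothesis. Take $2\delta$ smaller than its minimum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{subsec:proofC}
The components of $D$ have finite stabilizers, so they are ample. By Proposition \ref{prop:fg}, $N$ has a finite generating set $S$. Every conjugate of $S$ in $G$ also generates $N$.

Suppose that (i) fails. Then there are transverse discs with $K\ne N$ whose derivatives at the origin tend to infinity. We apply Brody's reparametrization lemma \cite{Bro} and lift to $\fa$. This gives transverse maps $g_i:\Delta_{R_i}\to\fa$, with $R_i\to\infty$ and $K(g_i)\ne N$, whose derivatives converge locally uniformly to a bounded entire map that is nonzero at the origin. By Liouville's theorem, the limit is a constant $v\ne0$.

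No complex line is contained in $\wt D$, because the Zariski closure of its image in $A$ is a translate of a nonzero abelian subvariety. So Lemma \ref{lem:circles} applies with $B=A$, $P$ a point and $\cZ=D$, and gives a number $\delta$. Let $R$ be given by Proposition \ref{prop:ext}. For large $i$ we have $|g_i'-v|\le\delta$ on $\Delta_R$, and hence
\[
|g_i(t)-g_i(t_0)-(t-t_0)v|\le\delta\qquad(t_0\in\Delta_{R-1},\ |t-t_0|<1).
\]
Thus $g_i|_{\Delta_R}$ is $(A,\delta)$-controlled. Here $W$ is a point, so Proposition \ref{prop:ext} gives $K(g_i)=N$. This contradiction proves (i).

For (ii), suppose that $K(f)\not\supset N$, and let $C^\circ$ be the complement of the $\ell$ points. Its universal covering is $\C$ or $\Delta_1$, since $\gamma\ge1$. The composite of $f$ with any universal covering map of $C^\circ$ is everywhere transverse, and its group $K$ is not $N$. By (i), the universal covering cannot be $\C$. Applying (i) to all universal covering maps $\Delta_1\to C^\circ$, we see that $f^*\omega$ is bounded by a fixed multiple of the hyperbolic area form of $C^\circ$. The hyperbolic area is $2\pi(2\gamma-2+\ell)$, which proves (ii).\qed

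\section{From discs to entire curves}\label{sec:entire}

In general, the linear limits of an entire curve may all lie in $D$, and the argument of \S\ref{subsec:proofC} then fails. We therefore translate only along the abelian subvariety $B$ generated by the limiting direction. We must then show that the divisors cut out by $D$ on the cosets of $B$ vary slowly along a suitable disc.

\subsection{Splitting of the theta function}\label{subsec:split}
Throughout this section $D$ is ample, although its components need not be. Let $H$ be the positive definite Hermitian form of $\mathcal O(D)$. We use the norm $|z|^2=H(z,z)$, and we take $\theta$ to be a canonical theta function, so that $|\theta(z)|^2e^{-\pi|z|^2}$ is $\Lambda$-periodic.

Let $B\subset A$ be a nonzero abelian subvariety. The orthogonal complement $\fb'$ of $\fb$ is the Lie algebra of an abelian subvariety $B'$. Addition $B\times B'\to A$ is an isogeny, and it pulls $\mathcal O(D)$ back to the exterior product of its restrictions to $B$ and $B'$ \cite[\S5.3]{BL}. By the K\"unneth formula,
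\begin{equation}\label{eq:split}
\theta(b+b')=\sum_{j=0}^m s_j(b)\,c_j(b')\qquad(b\in\fb,\ b'\in\fb'),
\end{equation}
where the $s_j$ are linearly independent canonical theta functions for $\mathcal O(D)|_B$, and the $c_j$ are nonzero canonical theta functions for $\mathcal O(D)|_{B'}$. We normalize them so that
\[
\varphi_B(b'):=\log\sum_j|c_j(b')|^2-\pi|b'|^2\le0.
\]
These choices are fixed once for each $B$. There are only countably many $B$.

For a map $g$ with values in $\fa$, we write $g=g^{\fb}+g^{\fb'}$ for its two components. If $g$ is a holomorphic curve not contained in $\wt D$, the functions $c_j\circ g^{\fb'}$ have a discrete set of common zeros. They define a holomorphic map
\[
\kappa_g=[c_0\circ g^{\fb'}:\cdots:c_m\circ g^{\fb'}]
\]
to $\PP^m$, which extends across those zeros. We give $\PP^m$ the Fubini--Study metric. For $v\in\fa\setminus\{0\}$, let $B(v)$ be the Zariski closure of $p(\C v)$.

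\begin{lemma}\label{lem:control}
Let $v\ne0$ and $B=B(v)$. There is $\delta>0$ with the following property, for every $R>1$. If $g:\Delta_R\to\fa$ is not contained in $\wt D$ and satisfies
\[
\sup_{\Delta_R}|g'-v|\le\delta,\qquad\operatorname{diam}\kappa_g(\Delta_R)\le\delta,
\]
then $g$ is $(B,\delta)$-controlled.
\end{lemma}

\begin{proof}
Let $\cZ\subset B\times\PP^m$ be defined by $\sum_jz_js_j(b)=0$. For each $z\in\PP^m$, this equation defines a divisor of $B$, and every translate of $p(\C v)$ is Zariski dense in $B$. So Lemma \ref{lem:circles} applies and gives $\delta$.

Let $t_0\in\Delta_{R-1}$ and $b_0\in\fb$. Choose $s$ as in that lemma for the point $(p(g^\fb(t_0)+b_0),\kappa_g(t_0))$. Since there is an open set of such $s$, we may assume that the circle $|t-t_0|=s$ contains no common zero of the $c_j\circ g^{\fb'}$. For $t$ on this circle and $b\in b_0+\BB_\delta$, the point $(p(g^\fb(t)+b),\kappa_g(t))$ is within distance $2\delta$ of
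\[
\bigl(p(g^\fb(t_0)+b_0+(t-t_0)v),\ \kappa_g(t_0)\bigr).
\]
It is therefore not in $\cZ$, and \eqref{eq:split} gives $\theta(g(t)+b)\ne0$.
\end{proof}

\subsection{Choice of discs}
From now on, we identify an entire curve with a lift of it to $\fa$.

\begin{proposition}\label{prop:discs}
Let $f:\C\to\fa$ have Zariski dense image in $A$. There are a vector $v\ne0$ and nonconstant holomorphic maps $h_i:\Delta_{R_i}\to\C$, with $R_i\to\infty$, such that the maps $g_i=f\circ h_i$ have the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g_i$ is everywhere transverse;
\item $g_i'\to v$ locally uniformly;
\item for $B=B(v)$, the area of $\kappa_{g_i}:\Delta_{R_i}\to\PP^m$, counted with multiplicity, tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of radii.} Write $w(t)=f(t)-f(0)=\sum_{k\ge1}a_kt^k$, and denote by $\langle\,\cdot\,\rangle_r$ the mean value on the circle $|t|=r$. Put
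\[
T(r)=\langle|w|^2\rangle_r=\sum_k|a_k|^2r^{2k},\qquad\nu(r)=\frac{rT'(r)}{2T(r)}.
\]
By Jensen's formula, $T$ is the order function of $f$ for $\mathcal O(D)$, up to a constant factor and a bounded term. The function $\nu$ is continuous, nondecreasing and at least $1$. For each $\varepsilon>0$, Borel's growth lemma gives
\[
\nu\bigl(re^{4/\nu(r)}\bigr)\le(1+\varepsilon)\nu(r)
\]
for $r\ge1$ outside a set of finite logarithmic measure. Indeed, the exceptional set is covered by successive intervals of logarithmic length at most $4(1+\varepsilon)^{-j}$, $j\ge0$.

For each nonzero $B$, put $e_B=-\varphi_B\circ f^{\fb'}\ge0$. If $B=A$, this function is constant. Otherwise $f^{\fb'}$ has Zariski dense image in $B'$, its order function is $O(T)$, and
\[
\langle e_B\rangle_r\le2\,m_{f^{\fb'}}(r,\operatorname{div}c_0)+O(1).
\]
We apply Theorem \ref{thm:Yam} to $f$ and $D$, and to $f^{\fb'}$ and each component of $\operatorname{div}c_0$. A diagonal argument gives radii $r_i\to\infty$ such that, with $T_i=T(r_i)$ and $\nu_i=\nu(r_i)$,
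\begin{equation}\label{eq:radii}
\frac{\nu(r_ie^{4/\nu_i})}{\nu_i}\to1,\qquad M_f(r_i,D)=o(T_i),\qquad\langle e_B\rangle_{r_i}=o(T_i)\ \text{ for every }B.
\end{equation}

\emph{Step 2: choice of a point on each circle.} Let $X_i$ be the random variable taking the value $k/\nu_i$ with probability $|a_k|^2r_i^{2k}/T_i$. For $0\le s\le4$, the first relation in \eqref{eq:radii} gives
\[
\EE\,e^{2sX_i}=\frac{T(r_ie^{s/\nu_i})}{T_i}=\exp\Bigl(2\int_0^s\frac{\nu(r_ie^{\sigma/\nu_i})}{\nu_i}\,d\sigma\Bigr)\longrightarrow e^{2s}.
\]
The cases $s=\frac12$ and $s=1$ show that the mean of $e^{X_i}$ tends to $e$ and its variance tends to zero. So $X_i\to1$ in probability. The case $s=4$ shows that the variables $e^{4X_i}$ are uniformly integrable. Consequently
\begin{equation}\label{eq:conc}
\sup_{|\tau|\le2}\EE\,|e^{\tau X_i}-e^\tau|^2\longrightarrow0.
\end{equation}

For $|t|=r_i$, put
\[
\alpha_i(t)=\int_{|\tau|<2}\bigl|w(te^{\tau/\nu_i})-e^\tau w(t)\bigr|^2\,d\mathrm{area}(\tau).
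\]
By Parseval's identity, the mean of the integrand over $t$ is $T_i\,\EE|e^{\tau X_i}-e^\tau|^2$. Hence $\langle\alpha_i\rangle_{r_i}=o(T_i)$ by \eqref{eq:conc}.

Let $O=\{|\tau+\frac14|<\frac18\}$, and let $\beta_i(t)$ be the number of $\tau\in O$ such that $f$ is not transverse at $te^{\tau/\nu_i}$. For large $i$, a multiple point of $f^*D$ that is counted for some $t$ contributes at least $1/(8\nu_i)$ to $M_f(r_i,D)$. It is counted at most once for each $t$, and only for $t$ in an arc of angle at most $1/(4\nu_i)$. Therefore
\[
\langle\beta_i\rangle_{r_i}\le M_f(r_i,D)=o(T_i).
\]

By a second diagonal argument, there are increasing finite sets $\mathcal B_i$ exhausting the nonzero abelian subvarieties, and numbers $\varepsilon_i\to0$, such that
\[
\Bigl\langle1+\alpha_i+\beta_i+\sum_{B\in\mathcal B_i}e_B\Bigr\rangle_{r_i}<\varepsilon_iT_i=\varepsilon_i\langle|w|^2\rangle_{r_i}.
\]
The same inequality holds between the integrands at some point $t_i$ of the circle. With $\lambda_i=|w(t_i)|$, we obtain
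\begin{equation}\label{eq:point}
\lambda_i\to\infty,\qquad\alpha_i(t_i)+\beta_i(t_i)=o(\lambda_i^2),\qquad e_B(t_i)=o(\lambda_i^2)\ \text{ for every }B.
\end{equation}
After passing to a subsequence, $w(t_i)/\lambda_i$ converges to a unit vector $v_0$. Put $u_i(\tau)=f(t_ie^{\tau/\nu_i})$. The bound on $\alpha_i(t_i)$ and Cauchy's estimates give
\begin{equation}\label{eq:deriv}
u_i'(\tau)/\lambda_i\longrightarrow e^\tau v_0\qquad\text{uniformly for }|\tau|\le1.
\end{equation}

\emph{Step 3: the area of $\kappa_{u_i}$.} Let $B=B(v_0)$, and consider
\[
\psi_i(\tau)=\varphi_B\bigl(u_i^{\fb'}(\tau)\bigr)+\pi\bigl|u_i^{\fb'}(\tau)-u_i^{\fb'}(0)\bigr|^2.
\]
This function differs from $\log\sum_j|c_j\circ u_i^{\fb'}|^2$ by a harmonic function. So it is subharmonic, and its Riesz measure dominates a fixed positive multiple of the area measure of $\kappa_{u_i}$.

Since $v_0\in\fb$, \eqref{eq:deriv} shows that the derivative of $u_i^{\fb'}$ is $o(\lambda_i)$ on the closed unit disc. As $\varphi_B\le0$, we get $\psi_i\le o(\lambda_i^2)$ there. On the other hand, $|\psi_i(0)|=e_B(t_i)=o(\lambda_i^2)$. By Jensen's formula, the Riesz mass of $\psi_i$ on $|\tau|\le\frac12$ is $o(\lambda_i^2)$. In particular, the area of $\kappa_{u_i}|_O$ is $o(\lambda_i^2)$.

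\emph{Step 4: choice of a small disc.} Let $\mu_i$ be the sum of the area measure of $\kappa_{u_i}$ and the counting measure of the points where $u_i$ is not transverse. By Step 3 and \eqref{eq:point}, $\mu_i(O)=\eta_i\lambda_i^2$ with $\eta_i\to0$. Choose $R_i\to\infty$ so slowly that $R_i^2\eta_i\to0$ and $R_i/\lambda_i\to0$.

For large $i$, the disc $O$ contains at least $c\lambda_i^2/R_i^2$ disjoint discs of radius $R_i/\lambda_i$, with an absolute constant $c>0$. One of them, with center $\tau_i$, has $\mu_i$-measure at most $R_i^2\eta_i/c$, which tends to zero. After passing to a subsequence, this measure is less than $1$ and $\tau_i\to\tau_\infty$. Put
\[
g_i(\zeta)=u_i(\tau_i+\zeta/\lambda_i)\qquad(\zeta\in\Delta_{R_i}).
\]
Then (a) holds by the choice of the disc, and (b) holds with $v=e^{\tau_\infty}v_0$ by \eqref{eq:deriv}. Since $B(v)=B(v_0)$, (c) holds as well.
\end{proof}

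\subsection{Proof of Theorem \ref{thm:A}}
We first prove a statement that will also give Theorem \ref{thm:B}.

\begin{theorem}\label{thm:key}
Let $D$ be ample, and let $f:\C\to A$ have Zariski dense image, where $\dim A\ge1$. There is a nonzero abelian subvariety $B\subset A$ such that $K(f)$ contains a conjugate of every finite subset of $N_B$.
\end{theorem}

\begin{proof}
Take $v$ and $g_i$ from Proposition \ref{prop:discs}, put $B=B(v)$, and take $\delta$ from Lemma \ref{lem:control}. Let $S\subset N_B$ be finite, and take $R$ from Proposition \ref{prop:ext}.

The maps $\kappa_{g_i}$ form a normal family on every fixed disc. Otherwise Brody's lemma would give a nonconstant limit of reparametrizations, and its area would be positive, contrary to (c). For the same reason, all their limits are constant. Thus $\operatorname{diam}\kappa_{g_i}(\Delta_R)\to0$. By (b) and Lemma \ref{lem:control}, $g_i|_{\Delta_R}$ is $(B,\delta)$-controlled for large $i$.

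The map $g_i|_{\Delta_R}$ is transverse by (a). Its image is Zariski dense in $A$ by the identity theorem, so its projection to $A/B$ meets $W$. Proposition \ref{prop:ext} shows that $K(g_i|_{\Delta_R})$ contains a conjugate of $S$. Since $g_i$ factors through $f$, so does $K(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $D\ne\varnothing$, so that $D$ is ample. Let $B$ be given by Theorem \ref{thm:key}. By \eqref{eq:NB} we have $N_B=N$, and by Proposition \ref{prop:fg} this group has a finite generating set $S$. The group $K(f)$ contains a conjugate of $S$, which generates $N$ because $N$ is normal. Hence $K(f)=N$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $A=E\times E'$ be a product of elliptic curves, let $D=\{0\}\times E'$, and let $f(t)=(t^2,t)$. The curve lies in no affine line, so it is Zariski dense by the Bloch--Ochiai theorem. The winding number of the first coordinate about the origin is an epimorphism $N\to\mathbb Z$, and it takes only even values on $K(f)$. Thus $K(f)\ne N$. The curve $t\mapsto t^2$ shows in the same way that the hypothesis $\dim A\ge2$ is needed.

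We do not decide whether $K(f)=N$ when $D$ has components that are neither ample nor translates of abelian subvarieties. We also do not treat semi-abelian varieties: compactness is used in Lemmas \ref{lem:bounded} and \ref{lem:circles}.
\end{remark}

\section{Applications to local systems}\label{sec:appl}

\subsection{Algebraic monodromy groups}
The following standard lemma replaces Proposition \ref{prop:fg}. A bar denotes Zariski closure.

\begin{lemma}\label{lem:zariski}
Let $M$ be a normal subgroup of a finitely generated group $\Gamma\subset\GL_n(\C)$. Then some finitely generated subgroup of $M$ is Zariski dense in $\overline M$.
\end{lemma}

\begin{proof}
Choose a finitely generated subgroup $M_0\subset M$ with $\dim\overline{M_0}$ maximal, and let $J$ be the identity component of $\overline{M_0}$. By maximality, $J$ contains the identity component of the closure of every finitely generated subgroup of $M$. Hence $J$ is normal in $\overline\Gamma$, and the image of $M$ in the linear algebraic group $\overline\Gamma/J$ is a torsion group. This image lies in the image of $\Gamma$, which is virtually torsion-free by Selberg's lemma. It is therefore finite. Adjoin to $M_0$ a preimage in $M$ of each of its elements.
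\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use induction on $\dim A$, the case of dimension zero being trivial. If we enlarge $D$, the new groups $K(f)$ and $N$ surject onto the old ones. So we may assume that $D$ is ample. Let $B$ be given by Theorem \ref{thm:key}, and put $L=\overline{\rho(N_B)}$. This is a normal subgroup of $\overline{\rho(G)}$.

By Lemma \ref{lem:zariski}, there is a finite set $S\subset N_B$ whose image generates a Zariski dense subgroup of $L$. Since $K(f)$ contains a conjugate of $S$, we have
\[
L\subset\overline{\rho(K(f))}\subset\overline{\rho(N)}.
\]
It therefore suffices to prove the theorem for the induced homomorphism $\rho_1:G\to\overline{\rho(G)}/L$, whose target is again a linear algebraic group.

Let $D_0$ be the union of the $B$-invariant components of $D$. The homomorphism $\rho_1$ kills the meridians of all other components, so it factors through $\pi_1(A\setminus D_0)$. With $B'$ as in \S\ref{subsec:split}, put $U'=B'\setminus D_0$, and let $\wt U'$ be its preimage in $\fb'$. The preimage of $A\setminus D_0$ in $\fa$ is $\fb\times\wt U'$. Let $\rho'$ be the pullback of $\rho_1$ to $\pi_1(U')$. Contracting the factor $\fb$ gives, up to conjugacy,
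\[
\rho_1(N)=\rho'\bigl(\pi_1(\wt U')\bigr),\qquad\rho_1(K(f))=\rho'\bigl(K(f^{\fb'})\bigr),
\]
where the last group $K$ is taken in $\pi_1(U')$. The curve $f^{\fb'}$ is Zariski dense in $B'$, and $\dim B'<\dim A$. The induction hypothesis completes the proof.
\end{proof}

\subsection{Coverings and transcendence}
Theorem \ref{thm:A} can be restated as an irreducibility theorem in which the degree plays no role.

\begin{corollary}
Assume the hypotheses of Theorem \ref{thm:A}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every connected covering of $\fa\setminus\wt D$, of finite or infinite degree, remains connected after pullback to $\C\setminus f^{-1}(D)$.
\item If $f$ lifts over $\C\setminus f^{-1}(D)$ to a connected covering $Y\to U$, then $Y$ is the restriction of an unramified covering of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the group $K(f)=N$ acts transitively on the fiber. In (ii), the subgroup $\pi_1(Y)\subset G$ contains $K(f)=N$, so it is the preimage of a subgroup of $\Lambda$.
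\end{proof}

Finally, let $(\mathcal E,\nabla)$ be an algebraic flat connection of rank $n$ on $U$, for example a Gauss--Manin connection, and let $\rho$ be its monodromy representation. In a rational trivialization of $\mathcal E$, its pullback by a Zariski dense entire curve is a linear differential system over the field $\mathcal M$ of meromorphic functions on $\C$.

\begin{corollary}
For arbitrary $A$ and $D$, the entries of a fundamental matrix of this system generate a field of transcendence degree at least $\dim\overline{\rho(N)}$ over $\mathcal M$.
\end{corollary}

\begin{proof}
Let $V\subset\GL_n$ be the variety over $\mathcal M$ defined by all polynomial relations among the entries of a germ of a fundamental matrix. Its dimension is the transcendence degree in question. Analytic continuation preserves these relations. So $V$ is stable under right multiplication by the monodromy group of the system, and hence by its Zariski closure. This action is free, and by Theorem \ref{thm:B} the closure has dimension $\dim\overline{\rho(N)}$.
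\end{proof}

\end{document}
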